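\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The interdomain gap in the $A+B\to0$ reaction with long-ranged attraction: a new exponent and a crossover at $\sigma=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the one-dimensional $A+B\to0$ reaction of hard-core particles in which a particle at the edge of a domain drifts toward the opposite species with velocity $r^{-\sigma}$, where $r$ is the distance between them. We prove that the growth exponent of the mean distance $\ell_{AB}$ between adjacent opposite particles is $2/(2\sigma+3)$ for $0<\sigma\le1/2$, $3/[4(1+\sigma)]$ for $1/2\le\sigma\le1$, and $3/8$ for $\sigma\ge1$. The upper bound holds at all large times, and the lower bound outside a set of times of density zero. The diffusive value is therefore reached at $\sigma=1$, not at $\sigma=7/6$ as previously reported, and the reported exponent is incorrect for every $1/2<\sigma<7/6$. We also prove the predicted exponents of the density and the domain size for all $\sigma>0$, and obtain the exact amplitude of the density for $\sigma>1/2$.
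\end{abstract}

\pacs{05.70.Ln, 05.40.-a}
\maketitle

Two-species annihilation, $A+B\to0$, is a standard example of kinetics governed by fluctuations. With equal initial densities in one dimension, diffusing reactants separate into domains of size $\ell\sim t^{1/2}$, and the density falls as $\rho\sim t^{-1/4}$ \cite{OZ,TW}. Bramson and Lebowitz proved the decay law and the segregation \cite{BL}. Leyvraz and Redner identified a further length, the gap between neighboring domains, and argued that it grows as $\ell_{AB}\sim t^{3/8}$ \cite{LR}.

An attraction between the species can change these laws. Forces between all pairs of charges have been treated by scaling and self-consistent arguments \cite{IK,GRC,Rut}. Kwon, Yoon and Kim introduced a screened model in which only the particles at domain edges are attracted, first with constant velocity \cite{KYK0} and then with velocity $r^{-\sigma}$ \cite{KYK}. From a scaling argument and simulations they concluded that $\ell\sim t^{1/z}$ and $\rho\sim t^{-1/(2z)}$, with
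\begin{equation}\label{z}
z=\min(\sigma+3/2,\;2).
\end{equation}
They also concluded that $\ell_{AB}\sim t^{2/(2\sigma+3)}$ up to a second crossover at $\sigma_c^{AB}=7/6$, where this exponent reaches $3/8$. We know of no later revision or proof of these conclusions.

In this paper we show that the gap has three regimes instead of two. Its growth exponent is
\begin{equation}\label{zAB}
\frac1{z_{AB}}=
\begin{cases}
2/(2\sigma+3), & 0<\sigma\le 1/2,\\
3/[4(1+\sigma)], & 1/2\le\sigma\le1,\\
3/8, & \sigma\ge1,
\end{cases}
\end{equation}
so that $\sigma_c^{AB}=1$. We prove this for the stochastic lattice model, with no scaling hypothesis, and we prove Eq.~(\ref{z}) along the way.

A heuristic explains Eq.~(\ref{zAB}). A gap of length $r$ closes in a time $r^{1+\hat\sigma}$, where $\hat\sigma=\min(\sigma,1)$. It must close about $\sqrt\ell$ times in a time $t$, so $\ell_{AB}^{1+\hat\sigma}\sim t/\sqrt\ell$. The value $7/6$ results from inserting $z=\sigma+3/2$ in this balance even for $\sigma>1/2$, where in fact $z=2$. The balance is due to Leyvraz and Redner \cite{LR}. Rutenberg used it for unscreened forces and noted the change in the closing time at force exponent one \cite{Rut}. Park found the same threshold in single-species annihilation \cite{Park}. The proof below does not assume the balance. Its main task is to show that diffusion refills the domain edges well enough to prevent larger gaps.

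Initially each site of $\mathbb Z$ independently holds an $A$ or a $B$, each with probability $\rho_0/2$, where $0<\rho_0\le1$. A particle hops right and left at rates $(1\pm b)/2$. If exactly one of its two neighboring particles is of the opposite species, at distance $r$, then the bias $b$ points toward that neighbor and $|b|=r^{-\sigma}$. Otherwise $b=0$. A hop onto a like particle is suppressed, and a hop onto an opposite particle removes both. This is the hard-core model of Ref.~\cite{KYK} in continuous time. It is well defined on $\mathbb Z$: in the construction by Poisson clocks, infinitely many particles have no clock ring at or next to their site before time $t$, and they cut the line into finite independent pieces.

A \emph{domain} is a maximal run of like particles, and a \emph{singleton} is a domain of one particle. A \emph{gap} is a pair of adjacent opposite particles, together with the interval between them. Let $\rho$ and $\rho_{AB}$ be the mean numbers of particles and gaps per site, and let $\phi$ be the probability that a given bond lies in a gap. Then $\ell=1/\rho_{AB}$ and $\ell_{AB}=\phi/\rho_{AB}$. We prove the following for every $\sigma>0$ and $\epsilon>0$:
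\begin{align}
&\rho(t)=t^{-1/(2z)+o(1)},\qquad \ell(t)=t^{1/z+o(1)},\label{T1}\\
&\ell_{AB}(t)\le t^{1/z_{AB}+\epsilon}\quad\text{for all large }t,\label{T2}\\
&\ell_{AB}(t)\ge t^{1/z_{AB}-\epsilon}\quad\text{for all $t$ outside a set of density zero},\label{T3}\\
&\lim_{t\to\infty}(4\pi t)^{1/4}\rho(t)=\sqrt{2\rho_0/\pi}\quad\text{if }\sigma>1/2.\label{T4}
\end{align}
A set of times has density zero if its measure within $[0,t]$ is $o(t)$.

Throughout, $t$ is large, $\mathcal L$ is the generator, and $\delta>0$ is small and fixed. We put
\[
\xi=t^{1/z},\qquad w=\lceil \xi t^{\delta}\rceil,\qquad
r_*=\big\lceil (t/\sqrt\xi)^{1/(1+\hat\sigma)}\big\rceil\simeq t^{1/z_{AB}} .
\]
An event holds with high probability (w.h.p.) if it fails with probability $O(t^{-K})$ for every $K$. As in Ref.~\cite{EKY}, $X\prec Y$ means that $X\le t^\epsilon Y$ w.h.p.\ for every $\epsilon>0$. We write $\lesssim$ for an inequality up to a constant. All estimates are uniform in their parameters, so we may impose them simultaneously for polynomially many sites, particles, times and lengths.

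Besides the Hoeffding and Berry--Esseen inequalities, we use Freedman's inequality \cite{Fr}. For a martingale $M$ with jumps at most $c$ and predictable quadratic variation $\langle M\rangle$, it states that
$P(\sup|M|\ge x,\ \langle M\rangle\le V)\le2e^{-x^2/[2(V+cx)]}$.
A union bound over dyadic $V$ gives $\sup|M|\prec1+\langle M\rangle^{1/2}$ when $c=O(1)$ and $\langle M\rangle$ is polynomially bounded.

We describe the system by a height function, as has been done for deterministic annihilating charges \cite{MPP}. Let $\eta_s(x)=+1,-1,0$ for an $A$, a $B$ and an empty site. The height $h_s(x)$ of the bond $(x,x+1)$ satisfies $h_s(x)-h_s(x-1)=\eta_s(x)$ and $h_0(0)=0$. It drops by one whenever a unit of charge crosses the bond to the right. Each particle is a step between two heights $j$ and $j+1$, and keeps this \emph{level} $j$ for life. The two particles of a gap have the same level, while the particles of a domain have distinct levels.

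We first show that the heights move little:
\begin{equation}\label{stab}
\sup_{s\le t}|h_s(x)-h_0(x)|\prec\sqrt\xi .
\end{equation}
By symmetry it suffices to bound $h_s(0)$ from above. Let $j_0=\max_{|y|\le2w}h_0(y)\prec\sqrt w$, and let $\tau_j$ be the first time at which $\max_{|y|\le w}h_s(y)>j$. Fix $j\ge j_0$. For $s<\tau_j$ and $i\ge j$, let $x_i$ be the first site $y>0$ with $h_s(y)>i$. It holds an $A$, and $x_i>w$. Consider $Y=\sum_{i\ge j}e^{-x_i/\sqrt t}$.

Free unbiased hopping gives each term the growth rate $\cosh(t^{-1/2})-1\le1/t$. Annihilation only moves $x_i$ further right. If the right hop of $x_i$ is blocked, then the blocker is $x_{i+1}$, whose left hop is blocked too, and the two missing contributions cancel. Other blocked hops and rightward biases only lower $\mathcal LY$. A leftward bias on $x_i$ requires its left neighbor to be a $B$ of level $i$, which must lie at or to the left of $-w$. In that case $r\ge2w$ and $h_s(0)=i$, which forces $i=j$ and $s\ge\tau_{j-1}$. Hence
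\[
\mathcal LY\le\big(t^{-1}+2w^{-\sigma}t^{-1/2}\,\mathbf 1_{s\ge\tau_{j-1}}\big)Y .
\]
Initially $Y\le\sqrt t\,e^{-2w/\sqrt t}$. The height first exceeds $j$ at an end of $[-w,w]$. If this happens at the right end and $\tau_j\le t$, then $Y\ge e^{-w/\sqrt t}$ at that time. The maximal inequality for supermartingales then gives, outside an event of probability $e^{-w/(2\sqrt t)}$,
\[
e^{-w/\sqrt t}\le\sqrt t\,e^{-3w/(2\sqrt t)}
\exp\big[1+2w^{-\sigma}t^{-1/2}(\tau_j-\tau_{j-1})\big].
\]
Since $w/\sqrt t\ge t^\delta$, this implies $\tau_j-\tau_{j-1}\ge w^{1+\sigma}/8$. The left end is treated in the same way. Thus w.h.p.\ at most $8t/w^{1+\sigma}\le8\sqrt\xi$ of the times $\tau_j$ with $j\ge j_0$ occur by time $t$. As $\delta$ is arbitrary, Eq.~(\ref{stab}) follows.

Now cut an interval of length $w/2$ into about $t^{\delta/2}$ equal pieces. In each piece, independently and with probability bounded below, the random walk $h_0$ rises by $\sqrt\xi\,t^{\delta/4}$ and then falls by as much. W.h.p.\ this happens in some piece, and Eq.~(\ref{stab}) gives the following property.
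\begin{quote}
(P1) W.h.p., at all times $s\le t$, a given interval of length $w/2$ contains a rise of $h_s$ followed by a fall, both larger than $\sqrt\xi$.
\end{quote}
A particle of level $j$ visits only sites where $|h_0-j|\prec\sqrt\xi$, so it cannot cross such an interval. Consequently, up to time $t$,
\begin{equation}\label{conf}
\text{displacements}\prec\xi,\qquad \text{gap lengths}\prec\xi,\qquad
\operatorname*{osc}_{I\times[0,t]}h\prec\sqrt\xi .
\end{equation}
Here $I$ is any interval of length $O(\xi)$, and osc denotes the maximum minus the minimum.

Next we bound the lifetime of a single gap. Once two particles form a gap, they do so until one of them dies. Their biases can only point into the gap. Let $\beta$ be the sum of the two values of $|b|$. We call the gap \emph{active} if $\beta>0$, that is, unless both particles are singletons. The length $r$ decreases at rate $1+\beta/2$ and increases at rate at most $1-\beta/2$. For an integer $R\ge1$, put $\psi(r)=2r-r^2/(2R)$ for $r\le2R$, $\psi=2R$ for larger $r$, and $\psi=0$ after a death. Then
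\[
\mathcal L\psi\le-(R^{-1}+\beta)\mathbf 1_{r\le R}.
\]
So the time integral of $(R^{-1}+\beta)\mathbf 1_{r\le R}$, started at any stopping time, has conditional mean at most $2R$. By the Markov inequality and iteration (Khas'minskii's argument \cite{Kh}), it exceeds $4nR$ with probability at most $2^{-n}$. For each pair of particles we obtain
\begin{equation}\label{gap}
\int\mathbf 1_{r\le R}\,ds\prec R^2,\qquad
\int\beta\,\mathbf 1_{r\le R}\,ds\prec R,\qquad
\int\mathbf 1_{r\le R,\ \beta>0}\,ds\prec R^{1+\hat\sigma}.
\end{equation}

We now count the domains. Let $S$ be the set of particles that start in $[-w,w]$. By Eq.~(\ref{conf}), w.h.p.\ they stay in $[-2w,2w]$ and include every particle that visits $[-w/2,w/2]$. The survivors of $S$ are consecutive particles. Let $k(s)$ be the number of gaps with both particles in $S$. A domain between two such gaps is \emph{inner}, and its \emph{span} is the distance between the two opposite particles that flank it.

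The number $k$ never increases. It decreases exactly when a run of like particles in $S$ disappears. We call this event a \emph{loss}, and say that it \emph{touches} the disappearing runs and their neighbors, at most four in all. An untouched inner domain changes its membership only by losing end particles.

Take either of the periods $[0,t/4]$ and $[t/4,t/2]$, and cut it into $\lceil C\log t\rceil$ equal parts, with $C$ a large constant. Since $k(0)\le2w$, either $k<100$ at the end of the period, which is all we need, or there is a part in which $k$ falls by less than one percent. In the second case let $k$ denote the value at the start of that part. At least $k/2$ inner domains remain untouched during it, and their spans add up to at most $8w$ at every time. One of them has time-averaged span at most $16w/k$, which gives the following.
\begin{quote}
(P2) Some untouched inner domain has span at most $R=\lceil32w/k\rceil$ during a total time $\gtrsim t/\log t$.
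\end{quote}

Diffusion limits this time. Fix a starting time, an inner domain and an integer $R\lesssim w$, and follow the domain until it is touched. While it has $m\ge2$ particles, at $y_1<\dots<y_m$, let $F$ be the average of $f(y_i-y_{i'})$ over its pairs. Here $f(y)=y^2/(R+1)$ for $|y|\le R+1$, continued linearly with slope $\pm2$, so $0\le F\le8w$. We count an annihilating hop of one of these particles as an ordinary hop followed by a removal.

On symmetric functions such as $F$, unbiased hopping with exclusion acts as random exchange of neighboring sites. Each pair distance then changes by $+1$ and by $-1$ at unit rates, except that it cannot go from $1$ to $0$. By convexity, hopping gives $F$ a nonnegative drift, which is at least $1/R$ when $y_m-y_1\le R$. The bias pushes the two end particles outward and only adds to this drift. Each removal changes $F$ by $O(w/m)$, so all removals together contribute $O(w\log t)$. Hops change $F$ by $O(1/m)$ and have total rate at most $m$, so the martingale part is $\prec\sqrt t\le w$.

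It follows that the time spent with $m\ge2$ and span at most $R$ is $\prec Rw$. Once $m=1$, the right gap of the domain is a fixed pair, and Eq.~(\ref{gap}) bounds the remaining time by $R^2\lesssim Rw$. Comparison with (P2) in the first period gives $t\prec w^2/k$, and therefore
\begin{equation}\label{k1}
k(t/4)\prec w^2/t .
\end{equation}
For $\sigma\ge1/2$ the right side is of order $t^{2\delta}$.

For $\sigma<1/2$ we improve Eq.~(\ref{k1}) in the second period by using the attraction. Consider the gaps that adjoin an inner singleton. A gap can cease to have this property only at a loss, and each loss affects a bounded number of gaps. So only $O(k(t/4))$ pairs ever have it during the period. By Eq.~(\ref{gap}), each of them is active for a time $\prec w^{1+\sigma}$. Hence none is active outside a set of times of measure
\[
\prec w^{3+\sigma}/t\simeq t^{1+(3+\sigma)\delta}\xi^{-\sigma},
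\]
which is smaller than $t$ by a power when $\delta$ is small. At the other times there is no inner singleton. Indeed, its neighbors would be singletons, and by induction the species in $S$ would alternate, contradicting (P1).

The domain in (P2) therefore has an active right gap of length at most $R$ during a time $\gtrsim t/\log t$. It has $\prec\sqrt w$ particles, so $\prec\sqrt w$ different pairs serve as this gap. Equation~(\ref{gap}) gives $t\prec\sqrt w\,(w/k)^{1+\sigma}$, whence $k\prec t^{2\delta}$.

We have shown that $k(t/2)\prec t^{2\delta}$ for every $\sigma>0$. Each domain contains at most one particle of each level, and $\delta$ is arbitrary. This proves the following for any interval $I$ of length $O(\xi)$.
\begin{quote}
(P3) At all times in $[t/2,t]$, the number of gaps meeting $I$ is $\prec1$. Among all particles that visit $I$, or belong to a gap meeting $I$, during $[t/2,t]$, the number with any given level is $\prec1$.
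\end{quote}

The densities follow at once. At time $t$, an interval of length $w$ contains at least one gap and at least $\sqrt\xi$ particles, by (P1). It contains $\prec t^\delta$ gaps and $\prec t^\delta\sqrt\xi$ particles, by (P3) and Eq.~(\ref{conf}). Taking expectations proves Eq.~(\ref{T1}).

We turn to the lower bound on the gap. Let $I$ have length $w$, and put $R=\lceil r_*t^{-2\delta}\rceil$. By (P1), $I$ contains an active gap at every time in $[t/2,t]$. By (P3) and Eq.~(\ref{conf}), $\prec t^\delta\sqrt\xi$ different pairs form gaps in $I$ during this period. By Eq.~(\ref{gap}), the total time during which $I$ contains no gap longer than $R$ is then
\[
\prec t^\delta\sqrt\xi\,R^{1+\hat\sigma}\lesssim t^{1-\delta}.
\]
So for all $s\in[t/2,t]$ outside a set of measure $2t^{1-\delta/2}$, the interval contains a gap longer than $R$ with probability at least $1/2$. For these $s$ we have $\phi(s)\ge R/(2w)$, and Eq.~(\ref{T1}) gives $\ell_{AB}(s)\ge r_*t^{-5\delta}$. Applying this at dyadic $t$ proves Eq.~(\ref{T3}).

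For $\sigma\le1/2$, the upper bound (\ref{T2}) follows from $\ell_{AB}\le\ell$. From now on let $\sigma>1/2$, so that $\xi=\sqrt t$. Put
\[
J=t^{-3/4},\qquad a=\frac{\hat\sigma}{1+\hat\sigma}\le\frac12,\qquad v_*=J^a\simeq Jr_* .
\]
Note that $J^{-1/2}\le r_*\ll\sqrt t$. We shall compare $h$ with a solution of the heat equation on the scale $r_*$, and show that an empty stretch of that length can occur only where the solution is nearly flat.

Unbiased hopping carries the mean current $[\eta(y)-\eta(y+1)]/2$ across the bond $(y,y+1)$, including the effects of exclusion and annihilation. Therefore
\begin{equation}\label{sde}
dh_s(y)=\big[\tfrac12\Delta h_s(y)+D_s(y)\big]ds+dM_s(y),
\end{equation}
where $\Delta$ is the lattice Laplacian. The drift $|D_s(y)|$ is at most half the sum of $|b|$ over the particles at $y$ and $y+1$. The $M(y)$ are orthogonal martingales with unit jumps, and $d\langle M(y)\rangle/ds\le|\eta_s(y)|+|\eta_s(y+1)|$.

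For $W\le\sqrt t/2$, let $Q_W$ be the box $|y|\le W$, $t-W^2\le s\le t$. Define the random variables
\[
\Omega(W)=1+\operatorname*{osc}_{Q_W}h,\qquad
X=1+\max_{r_*\le W\le\sqrt t/2}\frac{\Omega(W)}{JW^2}.
\]
By (P3), the number of particles that visit $Q_W$ and the number of pairs that form gaps meeting it are both $\prec\Omega(W)$. Let $Q\subset Q_W$ be any box of width $O(V)$ and duration $O(V^2)$, with $V\ge1$. Then
\begin{equation}\label{box}
\int_Q d\langle M\rangle\prec V^2\,\Omega(W),\qquad
\int_Q|D|\prec V^{2-2a}\,\Omega(W)^a ,
\end{equation}
where the integrals include the sum over bonds. The first bound follows from the particle count. For the second, split the gaps at a length $R$. The short ones contribute $\prec R\,\Omega$ by Eq.~(\ref{gap}). The long ones contribute $\prec V^2R^{-\hat\sigma}$, since $\prec1$ gaps are present at any time. If $V^2\ge\Omega$, take $R=\lceil(V^2/\Omega)^{1/(1+\hat\sigma)}\rceil$. Otherwise the bound $\int_Q|D|\prec V^2$ suffices.

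Let $p_\tau(y)$ be the transition kernel of the simple random walk with generator $\Delta/2$, set to zero for $\tau<0$. With $n=1+|y|+\sqrt\tau$, it obeys the standard bounds $p\lesssim n^{-1}$, $|\nabla p|\lesssim n^{-2}$ and $|\partial_\tau p|\lesssim n^{-3}$. Write $h=\bar h+g$, where $\bar h_s=p_s*h_0$. For $r_*\le W\le\sqrt t/8$ and $(x,s)\in Q_W$, Eq.~(\ref{sde}) gives
\[
g_s(x)-g_t(0)=\sum_y\int_0^t G(y,s')\,\big[D_{s'}(y)\,ds'+dM_{s'}(y)\big],
\qquad G=p_{s-s'}(x-y)-p_{t-s'}(y).
\]
We bound the drift integral $\int|G||D|$ and the quadratic variation $\int G^2d\langle M\rangle$ in three regions.

(i) Inside $Q_{2W}$, treat the two kernels separately. Split the region into dyadic shells on which $n$ is of order $V\lesssim W$. The kernel is $\lesssim1/V$ on such a shell. By Eq.~(\ref{box}) and $a\le1/2$, the drift integral is $\prec W^{1-2a}\Omega(2W)^a\lesssim W(JX)^a$. The quadratic variation is $\prec\Omega(2W)\lesssim W^2JX$.

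(ii) On $Q_{2V}\setminus Q_V$, for $V=2W,4W,\dots$ with $2V\le\sqrt t/2$, we have $|G|\lesssim W/V^2$ and $\Omega(2V)\lesssim JXV^2$. By Eq.~(\ref{box}), each of these $O(\log t)$ shells again contributes $\prec W(JX)^a$ and $\prec W^2JX$.

(iii) In the remaining region $|G|\lesssim W/t$, and the kernel tails beyond $|y|=t^{1/2+\delta}$ are smaller than every power of $t$. For $t^\delta\le s'\le t$, apply Eq.~(\ref{box}) with $s'$ in place of $t$, using $\Omega\prec s'^{1/4}$ from Eq.~(\ref{conf}). Per unit length, the period $[3s'/4,s']$ has $\int|D|\prec s'^{1/2-3a/4}$ and $\int d\langle M\rangle\prec s'^{3/4}$. Both exponents are positive. Summing over a geometric sequence of periods and over $|y|\le t^{1/2+\delta}$ gives totals $\prec t^{1+\delta}J^a$ and $\prec t^{2+\delta}J$. Times before $t^\delta$ add only $O(t^{1/2+2\delta})$. As $\delta$ is arbitrary, this region contributes $\prec WJ^a$ and $\prec W^2J$.

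Freedman's inequality, together with $a\le1/2$ and $W^2J\ge1$, now yields
\begin{equation}\label{g}
|g_s(x)-g_t(0)|\prec W\big[(JX)^a+(JX)^{1/2}\big]\le 2Wv_*X^{1/2}.
\end{equation}
This holds simultaneously on $Q_W$. A union bound covers the points with integer $t-s$, and $g$ changes by $\prec1$ in a unit of time.

The smooth part $\bar h$ is a linear function of the independent variables $\eta_0$. Its slope at the origin at time $t$ is
\[
u=\sum_y p_t(1-y)\,\eta_0(y),\qquad
\operatorname{Var}u\simeq\rho_0(4\pi t)^{-1/2}.
\]
For $s\in[t/2,t]$ we have $\sum_y(\nabla p_s)^2\lesssim J^2$. Hoeffding's inequality gives $|u|\prec t^{-1/4}$ and $|\Delta\bar h_s|=2|\partial_s\bar h_s|\prec J$. Combining this with Eq.~(\ref{g}), we find on $Q_W$
\begin{equation}\label{taylor}
|h_s(x)-h_t(0)-xu|\prec JW^2+Wv_*X^{1/2}.
\end{equation}

This estimate closes on itself. Divide it by $JW^2$ and use $JW\gtrsim v_*$. This gives $\Omega(W)/(JW^2)\prec1+|u|/v_*+X^{1/2}$ for $r_*\le W\le\sqrt t/8$. For larger $W$ the ratio is $\prec1$ by Eq.~(\ref{conf}). Thus $X\prec1+|u|/v_*+X^{1/2}$, which implies $X\prec1+|u|/v_*$. Inserting this in Eq.~(\ref{taylor}) at $W=r_*$ gives the key estimate
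\begin{equation}\label{key}
\left|\frac{h_t(r_*)-h_t(0)}{r_*}-u\right|\prec v_*+\sqrt{v_*|u|}\;.
\end{equation}

Suppose that the sites $1,\dots,r_*$ are empty at time $t$. Then the height difference in Eq.~(\ref{key}) vanishes, which forces $|u|\prec v_*$. The Berry--Esseen error for $u$ is $O(t^{-1/4})$, because $\sum_yp_t(y)^3\lesssim1/t$. Hence, for every $\epsilon>0$,
\begin{equation}\label{empty}
P(\text{sites }1,\dots,r_*\text{ are empty})\lesssim t^{\epsilon+1/4}v_*+t^{-1/4}\lesssim t^{\epsilon}\,r_*/\sqrt t .
\end{equation}
Gaps of length at most $2r_*$ contribute at most $2r_*\rho_{AB}$ to $\phi$. A bond in a longer gap has $r_*$ empty sites on one of its two sides. Therefore $\phi\lesssim r_*\rho_{AB}+t^\epsilon r_*/\sqrt t$. Dividing by $\rho_{AB}=t^{-1/2+o(1)}$ proves Eq.~(\ref{T2}).

The same estimate fixes the amplitude of the density. Let $N$ be the number of particles on the sites $1,\dots,r_*$. It equals $|h_t(r_*)-h_t(0)|$ unless both species are present there. That event has probability at most $r_*\rho_{AB}$, which is a negative power of $t$. In all cases $N\prec\Omega(r_*)\le JXr_*^2\prec r_*t^{-1/4}$. Since $v_*$ is smaller than $t^{-1/4}$ by a power, Eq.~(\ref{key}) gives
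\[
\rho=E[N]/r_*=E|u|+o(t^{-1/4}).
\]
The central limit theorem and the variance of $u$ then give Eq.~(\ref{T4}). This completes the proof.

Equations~(\ref{T1})--(\ref{T4}) clarify the two crossovers. For $\sigma\le1/2$ the attraction sets the domain size, and the gap has the same exponent as the domain. For $\sigma>1/2$ the density follows the noninteracting law \cite{TW,BL}, including its amplitude. In the range $1/2<\sigma<1$, diffusion fixes the flux into a gap while the attraction still closes it, and this produces the exponent $3/[4(1+\sigma)]$. For $\sigma\ge1$ the gap also takes its diffusive exponent.

The exponent $2/(2\sigma+3)$ of Ref.~\cite{KYK} is strictly larger than Eq.~(\ref{zAB}) throughout $1/2<\sigma<7/6$, so the bound (\ref{T2}) alone excludes it. At $\sigma=3/4$, for example, the exponent is $3/7$ rather than $4/9$. The difference is largest at $\sigma=1$, where it is only $1/40$. This may explain why it was not noticed in simulations.

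In conclusion, we have determined the exponents of the density, the domain size and the interdomain gap in the attractive $A+B\to0$ reaction for every $\sigma>0$. The gap has an intermediate regime $\ell_{AB}\sim t^{3/[4(1+\sigma)]}$, and its crossover to diffusive growth lies at $\sigma_c^{AB}=1$. The proof covers hard-core particles. It leaves open the amplitude of $\ell_{AB}$, possible logarithmic factors, and the removal of the exceptional times in Eq.~(\ref{T3}).

\end{document}
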